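\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ls}{(-\Delta)_\Omega^s}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Large solutions of censored Hamilton-Jacobi equations]{Large solutions of censored fractional Hamilton-Jacobi equations: uniqueness and a sharp existence criterion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions that blow up on the boundary for the discounted and ergodic Hamilton-Jacobi equations with censored fractional diffusion of order $2s\in(1,2)$ and Hamiltonian $|p|^m$. We prove that the large solution and the ergodic pair are unique, with no restriction on the rate of blow-up. This settles the uniqueness questions left open by Quaas and Topp. For right-hand sides with a Harnack property, we give a necessary and sufficient condition for existence and show that the solution is comparable to an explicit weighted distance. For bounded right-hand sides, large solutions exist exactly when $s+1/2<m\le 2s$. The main tool is a Keller-Osserman estimate that holds for every integrable subsolution.
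\end{abstract}

\maketitle

\section{Introduction.}

Let $\Omega\subset\R^N$ be a bounded, connected open set of class $C^2$, and let $d(x)=\mathrm{dist}(x,\partial\Omega)$. Throughout, $s\in(1/2,1)$, and $f\in C(\Omega)$ is bounded from below. The \textsl{censored fractional Laplacian} is
$$
\Ls u(x)=C_{N,s}\,\mathrm{P.V.}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy .
$$
We consider, in the viscosity sense, the \textsl{discounted problem} with $\lambda>0$,
\begin{equation}\label{P}\tag{${\bf P}_\lambda$}
\lambda u+\Ls u+|Du|^m=f\quad\mbox{in }\Omega,
\end{equation}
and the \textsl{ergodic problem} for a pair $(u,c)\in C(\Omega)\times\R$,
\begin{equation}\label{E}\tag{${\bf E}$}
\Ls u+|Du|^m=f-c\quad\mbox{in }\Omega .
\end{equation}
A function is called \textsl{large} if
\begin{equation}\label{BU}\tag{${\bf BU}$}
u(x)\to+\infty\quad\mbox{as }d(x)\to0 .
\end{equation}
Sub- and supersolutions are always taken in $L^1(\Omega)$. This is no restriction on large solutions: otherwise the operator would equal $-\infty$ at a minimum point.

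For the Laplacian and $1<m\le2$, Lasry and Lions~\cite{LL} proved that both problems have a unique large solution, up to an additive constant in the ergodic case. The censored problems were recently studied by Quaas and Topp~\cite{QT}. For $m>1$ put
$$
\gamma=\frac{2s-m}{m-1},
$$
and let $g_\gamma=d^{-\gamma}$ if $\gamma>0$, and $g_0=-\log d$. Assuming that $s+1/2<m\le2s$ and that $d^{\gamma+2s}f$ has a finite limit at $\partial\Omega$, they construct a minimal large solution of \eqref{P} and find its boundary profile. If $f$ is also locally H\"older continuous, they obtain an ergodic pair. They prove uniqueness for \eqref{P}, and uniqueness of the ergodic constant, among solutions that are $O(g_\gamma)$. They leave open whether solutions with faster blow-up exist, and they suggest that the restriction $m>s+1/2$ may be necessary.

We answer both questions, for a larger class of data. Set
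$$
F=f_++d^{-\gamma-2s}.
$$
Our main assumption is the Harnack property
\begin{equation}\label{H1}\tag{H1}
\sup_{B_{d(x)/2}(x)}F\le H\inf_{B_{d(x)/2}(x)}F\quad\mbox{for all }x\in\Omega\mbox{ and some constant }H .
\end{equation}
It holds whenever $f\le Cd^{-\gamma-2s}$, and hence in the setting of~\cite{QT}. It also holds if $f$ is comparable near $\partial\Omega$ to a negative power of the distance to a closed subset of $\partial\Omega$. One exponent, which is larger than $2s$, needs a further assumption:
\begin{equation}\label{H2}\tag{H2}
\mbox{if } m=\frac1{2-2s},\quad\mbox{then }\liminf_{d(x)\to0}d(x)f(x)>0 .
\end{equation}

The existence criterion involves the condition
\begin{equation}\label{I}\tag{I}
m>s+\frac12\qquad\mbox{and}\qquad\int_\Omega d\,f_+^{1/m}\,dx<\infty ,
\end{equation}
which is equivalent to $dF^{1/m}\in L^1(\Omega)$. When it holds, we fix $x_0\in\Omega$ and define
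\begin{equation}\label{defPsi}
G(x)=\Big(F(x)+\int_\Omega\frac{d(y)F(y)^{1/m}\,dy}{(d(x)+d(y)+|x-y|)^{N+2s}}\Big)^{1/m},\qquad
\Psi(x)=\inf_\Gamma\int_\Gamma G\,d\ell .
\end{equation}
The infimum is over rectifiable curves in $\Omega$ from $x_0$ to $x$. Since $G\ge d^{-\gamma-1}$, the function $\Psi$ is automatically large when $m\le2s$. We write $\av u$ for the mean of $u$ over $\Omega$.

\begin{teo}\label{teo1}
Let $m>1$ and $\lambda>0$, and assume \eqref{H1}, \eqref{H2}. Problem \eqref{P} has a large solution if and only if \eqref{I} holds and $\Psi$ is large. For $m\le 2s$ the criterion is \eqref{I} alone.

Every subsolution of \eqref{P} lies below every large supersolution. In particular, the large solution $u_\lambda$ is unique. It satisfies
\begin{equation}\label{twosided}
C^{-1}\Psi-C\le u_\lambda-\av{u_\lambda}\le C\Psi+C\quad\mbox{in }\Omega,
\end{equation}
where $C$ can be chosen uniformly for $\lambda$ in a bounded set.
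\end{teo}

\begin{teo}\label{teo2}
Let $m>1$, and assume \eqref{H1}, \eqref{H2}. Problem \eqref{E}-\eqref{BU} has a solution $(u,c)$ if and only if \eqref{I} holds and $\Psi$ is large. In that case:
\begin{itemize}
\item {\bf Uniqueness:} if $(v,c')$ is any solution of \eqref{E}-\eqref{BU}, then $c'=c$ and $v-u$ is constant.
\item {\bf Vanishing discount:} as $\lambda\to0$, we have $\lambda u_\lambda\to c$ and $u_\lambda-\av{u_\lambda}\to u-\av u$ locally uniformly. In particular, $u$ satisfies \eqref{twosided}.
\item {\bf Characterization:} $c$ is the least constant for which \eqref{E} has a large supersolution, and the greatest constant for which it has a subsolution.
\end{itemize}
\end{teo}

Under the hypotheses of~\cite{QT}, the solutions constructed there are therefore the only large ones. For power-like data the criterion is explicit, and no exponent has to be excluded.

\begin{teo}\label{teo3}
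Let $m>0$ and $q\ge0$. Assume that $f$ is comparable to $d^{-q}$ near $\partial\Omega$ if $q>0$, and that $f$ is bounded if $q=0$. Each of \eqref{P} and \eqref{E} has a large solution if and only if
$$
m>s+\tfrac12,\qquad q<2m,\qquad\mbox{and}\qquad(m\le2s\ \mbox{ or }\ q\ge m).
$$
The solution is then unique in the sense of Theorems~\ref{teo1} and~\ref{teo2}. With $p=\max\{q,\gamma+2s\}$, it is comparable near $\partial\Omega$ to $d^{1-p/m}$ if $p>m$, and to $|\log d|$ if $p=m$.

In particular, for bounded $f$, large solutions exist if and only if $s+1/2<m\le2s$.
\end{teo}

The data need not be comparable to a function of $d$. For instance, let $s+1/2<m\le2s$ and $f=|x-z|^{-q}$ with $z\in\partial\Omega$ and $q\ge0$. Then there is one large solution of \eqref{P} if $q<(N+1)m$, and there is none otherwise.

The obstacle to uniqueness is that the values of $u$ near $\partial\Omega$ act as a source in the equation, so a fast blow-up might sustain itself. Local barriers bound the oscillation of a subsolution on a Whitney ball by the $m$-th root of its nonlocal tail. A Hardy-type inequality bounds the tail by these oscillations. The result is a \textsl{sublinear} integral inequality, which closes when $m>s+1/2$. This gives an upper bound by a multiple of $\Psi$, without using subdomains. Explicit subsolutions give the matching lower bound for large supersolutions, and convexity turns the two bounds into a comparison principle.

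\subsection{Literature review and further discussion.}
For the fractional Laplacian on $\R^N$ with exterior data, large solutions are not unique; see D\'avila, Quaas and Topp~\cite{DQT}. Large solutions of semilinear censored equations are studied in~\cite{CH,RT}. For $m>2s$, H\"older estimates for bounded subsolutions are proved in~\cite{BKLT}, and recent regularity results for bounded solutions can be found in~\cite{CLLT}. Our proofs need no regularity theory. For ergodic problems in the whole space, see~\cite{ABC} in the local case and~\cite{BT} in the nonlocal one.

Several ingredients come from earlier work. The barriers in Lemmas~\ref{lemdist} and~\ref{lemrate} are those of~\cite{BBC,RT,QT}. Extrapolating between two solutions is a device of Marcus and V\'eron~\cite{MV}, and Lemma~\ref{lemconvex} is a version of an argument in~\cite{QT}. Lemma~\ref{lemkey} is in the spirit of Verbitsky's estimates for sublinear equations with quasi-metric kernels~\cite{V}.

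We do not know whether uniqueness holds for every continuous $f$ that is bounded from below, that is, without \eqref{H1}. We also do not know whether \eqref{H2} can be dropped. It is used only because the relevant power of $d$ is harmonic in the half-space at that exponent.

\smallskip
Section~\ref{sectec} contains the tail estimates, the barriers and the two a priori bounds. Theorem~\ref{teo1} is proved in Section~\ref{secdisc}. In Section~\ref{secerg} we prove comparison and existence for the ergodic problem. Section~\ref{secqual} completes the proofs of Theorems~\ref{teo2} and~\ref{teo3}.

\section{Technical lemmas}\label{sectec}

Unless otherwise stated, $m>1$ and \eqref{H1}, \eqref{H2} hold. We fix $\Lambda\ge1$ and take $\lambda\in[0,\Lambda]$. The constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the \textsl{data} $N,s,m,\Omega,f,x_0,\Lambda$. We write
$$
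L=\Ls,\qquad \HH_\lambda[u]=\lambda u+Lu+|Du|^m,\qquad K(x,y)=C_{N,s}|x-y|^{-N-2s},
$$
and we let $\nu=\inf_{\Omega\times\Omega}K>0$ and $B_0=B_{d(x_0)/16}(x_0)$. Since $m(\gamma+1)=\gamma+2s$ and $(m-1)(\gamma+1)=2s-1$, we have
\begin{equation}\label{floor}
F\gtrsim1,\qquad d^{1-2s}\le F^{1-1/m}.
\end{equation}
The regularity of $\partial\Omega$ gives, for each $b>-1$,
\begin{equation}\label{vol}
\int_{\Omega\cap B_r(x)}d^{\,b}\,dy\le C_b\,r^{N+b}\qquad\mbox{for }x\in\Omega,\ r\ge d(x).
\end{equation}

\subsection{Viscosity solutions.}
We use the usual definition; see~\cite{BI}. For $\bar B_r(x)\subset\Omega$ and $\varphi\in C^2(\bar B_r(x))$, let
$$
L_r(\varphi,u,x)=\mathrm{P.V.}\int_{B_r(x)}(\varphi(x)-\varphi(y))K(x,y)\,dy+\int_{\Omega\setminus B_r(x)}(u(x)-u(y))K(x,y)\,dy .
$$
Let $h\in C(\Omega)$. A real-valued, upper semicontinuous $u\in L^1(\Omega)$ is a \textsl{subsolution} of $\HH_\lambda=h$ if
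$$
\lambda u(x)+L_r(\varphi,u,x)+|D\varphi(x)|^m\le h(x)
$$
whenever $u-\varphi$ attains its maximum over $\bar B_r(x)$ at $x$. \textsl{Supersolutions} are defined symmetrically. The inequality becomes stronger as $r$ decreases. It suffices to check it at strict extrema, as one sees by perturbing $\varphi$ with a small multiple of $|y-x|^4$. The maximum of two subsolutions is a subsolution.

Let $\phi\in C^2(\Omega)\cap L^1(\Omega)$. Suppose that $u$ is a subsolution and that $u-\phi$ attains its global maximum $M$ at $z$. Letting $r\to0$ gives
\begin{equation}\label{touchsub}
\lambda u(z)+L\phi(z)+|D\phi(z)|^m+\nu\int_\Omega(M-u+\phi)\le h(z).
\end{equation}
Likewise, if $v$ is a supersolution and $v-\phi$ attains its global minimum $\mu$ at $z$, then
\begin{equation}\label{touchsuper}
\lambda v(z)+L\phi(z)+|D\phi(z)|^m-\nu\int_\Omega(v-\phi-\mu)\ge h(z).
\end{equation}

\begin{lema}\label{lemconvex}
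Let $v$ be a supersolution of $\HH_\lambda=h_1$, let $u$ be a subsolution of $\HH_\lambda=h_2$, and let $t>0$. Then $w=(1+t)v-tu$ is a supersolution of $\HH_\lambda=(1+t)h_1-th_2$.
\end{lema}

\begin{proof}
Suppose that $w-\varphi$ has a strict minimum over $\bar B_r(\bar x)$ at $\bar x$. Let $(x_n,y_n)$ minimize
$$
(1+t)v(x)-tu(y)-\varphi(x)+n|x-y|^2
$$
over $\bar B_r(\bar x)^2$. By semicontinuity, $x_n,y_n\to\bar x$, $v(x_n)\to v(\bar x)$ and $u(y_n)\to u(\bar x)$. We test $v$ at $x_n$ with $(\varphi(x)-n|x-y_n|^2)/(1+t)$, and $u$ at $y_n$ with $n|x_n-y|^2/t$, on balls of a small radius $\varepsilon$. The gradients $p_n,q_n$ of these test functions satisfy $(1+t)p_n=D\varphi(x_n)+tq_n$. By convexity,
$$
(1+t)|p_n|^m-t|q_n|^m\le|D\varphi(x_n)|^m .
$$
Fix $r'<r$ and take $n$ large. For $|z|<r'$, minimality gives
$$
(1+t)\big(v(x_n)-v(x_n+z)\big)-t\big(u(y_n)-u(y_n+z)\big)\le\varphi(x_n)-\varphi(x_n+z).
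$$
Multiply the two viscosity inequalities by $1+t$ and $t$, subtract, and use the last bound for $\varepsilon\le|z|<r'$. The quadratic terms contribute $O(n\varepsilon^{2-2s})$, which vanishes as $\varepsilon\to0$. The integrals over $|z|\ge r'$ converge as $n\to\infty$, by dominated convergence. We obtain
$$
\lambda w(\bar x)+L_{r'}(\varphi,w,\bar x)+|D\varphi(\bar x)|^m\ge(1+t)h_1(\bar x)-th_2(\bar x),
$$
and we let $r'\to r$.
\end{proof}

\subsection{Tail estimates.}
Set
$$
\rho(x,y)=d(x)+d(y)+|x-y|,\qquad k=\rho^{-N-2s},\qquad \K h(x)=\int_\Omega k(x,y)h(y)\,dy .
$$
Thus $G^m=F+\K(dF^{1/m})$. The function $\rho$ satisfies the triangle inequality, and $k\asymp K$ when $|x-y|\ge d(x)/2$. Also,
$$
k\gtrsim1,\qquad \K1\lesssim d^{-2s},\qquad k(x',y)\asymp k(x,y)\ \mbox{ for }|x'-x|\le d(x)/2 .
$$
For $h\ge0$, the function $\K h$ is finite exactly when $h\in L^1(\Omega)$. It then has the Harnack property in \eqref{H1}, with a constant independent of $h$. In particular $G$ has this property.

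\begin{lema}\label{lemkey}
Let $m>s+1/2$, $0\le h\in L^1(\Omega)$ and $S=\K h$. Then
$$
\K(dS^{1/m})\lesssim d^{1-2s}S^{1/m}.
$$
In particular, $dS^{1/m}\in L^1(\Omega)$.
\end{lema}

\begin{proof}
Choose $a$ with $2s<a<\min\{2m-1,2s+1\}$. Fix $x$, and for $r\ge d(x)$ let $A_r=\{y\in\Omega:\rho(x,y)\le r\}$. We claim that
$$
\int_{A_r}d(y)^ak(y,z)\,dy\lesssim r^{N+a}k(x,z)\qquad\mbox{for all }z\in\Omega .
$$
If $\rho(x,z)\ge2r$, this follows from $\rho(y,z)\ge\rho(x,z)/2$ and $d(y)\le r$. Otherwise $|y-z|\le3r$ on $A_r$, and the integrand is at most $|y-z|^{a-N-2s}$. The integral is then $\lesssim r^{a-2s}\lesssim r^{N+a}k(x,z)$, which proves the claim.

Integrating the claim against $h(z)$ gives $\int_{A_r}d^aS\lesssim r^{N+a}S(x)$. Since $(m-a)/(m-1)>-1$, H\"older's inequality and \eqref{vol} yield
$$
\int_{A_r}dS^{1/m}\le\Big(\int_{A_r}d^aS\Big)^{\frac1m}\Big(\int_{A_r}d^{\frac{m-a}{m-1}}\Big)^{1-\frac1m}\lesssim r^{N+1}S(x)^{1/m}.
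$$
Multiply by $r^{-N-2s}$ and sum over $r=2^jd(x)$, $j\ge0$. The series converges because $2s>1$.
\end{proof}

For a locally bounded function $U$, let $\omega_U(z)$ be the oscillation of $U$ on $B_{d(z)/20}(z)$. It is a lower semicontinuous function of $z$.

\begin{lema}\label{lemchain}
If $U$ is measurable and locally bounded, then
$$
\int_\Omega|U(y)-U(x)|\,k(x,y)\,dy\lesssim\K\omega_U(x)\qquad\mbox{for all }x\in\Omega .
$$
\end{lema}

\begin{proof}
A bounded Lipschitz domain is uniform (see~\cite{GO} for this notion). That is, any $x,y\in\Omega$ are joined by a curve of length $\lesssim|x-y|$, along which $d$ is at least a fixed multiple of the arclength to the nearer endpoint. Choose $z_0=x,\dots,z_n=y$ on this curve, with arclength steps $d(z_i)/50$ except for a possibly shorter last step. Each dyadic range of values of $d$ contains a bounded number of the $z_i$. Hence the balls $Q_i=B_{d(z_i)/50}(z_i)$ have bounded overlap.

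For every $z\in Q_i$ we have $|U(z_{i+1})-U(z_i)|\le\omega_U(z)$. Averaging over $Q_i$ and summing,
$$
|U(y)-U(x)|\lesssim\int_{\mathcal C(x,y)}\omega_U(z)\,d(z)^{-N}dz,
$$
where $\mathcal C(x,y)$ is the set of $z$ with $d(z)\le C\rho(x,y)$ and $\min\{|z-x|,|z-y|\}\le Cd(z)$. By Fubini's theorem, it remains to show that
$$
d(z)^{-N}\int_{\{y:\,z\in\mathcal C(x,y)\}}k(x,y)\,dy\lesssim k(x,z).
$$
Suppose $|z-x|\le Cd(z)$. The integral is at most the one over $\{\rho(x,y)\ge d(z)/C\}$, which is $\lesssim d(z)^{-2s}$. Since $\rho(x,z)\lesssim d(z)$, the bound follows. Otherwise $y$ lies in $B_{Cd(z)}(z)$, and $\rho(x,z)\le\rho(x,y)+\rho(y,z)\lesssim\rho(x,y)$. So $k(x,y)\lesssim k(x,z)$ on a set of measure $\lesssim d(z)^N$, and the bound follows again.
\end{proof}

Assume now \eqref{I}. Lemma~\ref{lemkey} and \eqref{floor} give
\begin{equation}\label{KG}
\K(dG)\lesssim\K(dF^{1/m})+d^{1-2s}G\lesssim G^m .
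\end{equation}
Since $\omega_\Psi\lesssim dG$, Lemma~\ref{lemchain} gives $\int_\Omega|\Psi(y)-\Psi(x)|\,dy\lesssim G(x)^m$. Moreover, either $x_0\in B_{d(x)/2}(x)$, in which case $d(x)G(x)\lesssim1$, or every curve from $x$ to $x_0$ leaves this ball. Therefore
\begin{equation}\label{Psifacts}
\Psi\in L^1(\Omega),\qquad dG\lesssim1+\Psi\lesssim G^m .
\end{equation}

\subsection{Barriers.}
Let $\delta\in C^2(\bar\Omega)$ be positive in $\Omega$ and equal to $d$ near $\partial\Omega$.

\begin{lema}\label{lemdist}
For $\beta\in(-1,1)$, as $d\to0$,
$$
L\delta^\beta=(\kappa(\beta)+o(1))\,d^{\beta-2s},\qquad L\log\delta=(\kappa_0+o(1))\,d^{-2s}.
$$
Here $\kappa_0>0$. The constant $\kappa(\beta)$ is positive for $0<\beta<2s-1$, and negative for $\beta<0$ and for $\beta>2s-1$.
\end{lema}

\begin{proof}
Put $t=d(x)$, rotate so that $Dd(x)=e_N$, and write $y=x+tz$. As $t\to0$, the rescaled domains converge locally to $\{z_N>-1\}$, and $\delta(x+tz)/t\to1+z_N$ in $C^2$ on compact subsets of this half-space. By \eqref{vol}, the functions $(\delta/t)^\beta$ and $\log(\delta/t)$ are uniformly integrable on bounded sets of $z$. By \eqref{vol} on dyadic annuli, the region $|z|>R$ contributes $O(R^{1-2s})$. So the rescaled integrals converge to the half-space ones.

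Integrate out the tangential variables, put $\tau=1+z_N$, and substitute $\tau\mapsto1/\tau$ on $(1,\infty)$. Up to a positive factor, $\kappa(\beta)$ and $\kappa_0$ are
$$
\int_0^1\frac{(1-\tau^\beta)(1-\tau^{2s-1-\beta})}{(1-\tau)^{1+2s}}\,d\tau
\qquad\mbox{and}\qquad
\int_0^1\frac{(-\log\tau)(1-\tau^{2s-1})}{(1-\tau)^{1+2s}}\,d\tau .
$$
The signs can be read off from these formulas.
\end{proof}

The next lemma uses neither \eqref{H1} nor \eqref{H2}.

\begin{lema}\label{lemrate}
Let $1<m\le2s$. There is $\varepsilon_0=\varepsilon_0(N,s,m)>0$ such that, for every $A\ge0$, every large supersolution $v$ of $\HH_\lambda=-A$ satisfies
$$
\liminf_{d\to0}v/g_\gamma\ge\varepsilon_0 .
$$
Consequently, there is no large supersolution if $0<m\le s+1/2$.
\end{lema}

\begin{proof}
Let $\beta=s-1/2$, and define $\varepsilon$ by $\varepsilon^{m-1}=\kappa(\beta)/4$. For $\tau\in(0,1)$ put
$$
a_\tau=\varepsilon\tau^{-\gamma-\beta},\qquad\mu(\tau)=\min_\Omega\,(v+a_\tau\delta^\beta).
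$$
We claim that, for small $\tau$, every minimum point $z$ has $\delta(z)\ge\tau$. Suppose that $\delta(z)<\tau$, and let $\phi=-a_\tau\delta^\beta$. At $z$ we have
$$
L\phi\le-\tfrac12\kappa(\beta)a_\tau d^{\beta-2s},\qquad
|D\phi|^m\le(a_\tau d^{\beta+\gamma})^{m-1}a_\tau d^{\beta-2s}\le\tfrac14\kappa(\beta)a_\tau d^{\beta-2s}.
$$
Also $v(z)\le v(x_0)+Ca_\tau$. Hence \eqref{touchsuper} gives
$$
\tfrac14\kappa(\beta)a_\tau\tau^{\beta-2s}\le A+\lambda(|v(x_0)|+Ca_\tau).
$$
Since $a_\tau\ge\varepsilon$, this fails for small $\tau$, and the claim follows.

If $\gamma>0$, the claim gives $\mu(\tau)\ge\min v+\varepsilon\tau^{-\gamma}$. Taking $\tau=2d(x)$, we get
$$
v(x)\ge\min v+\varepsilon(1-2^{-\beta})(2d(x))^{-\gamma}
$$
near $\partial\Omega$. If $\gamma=0$, the claim gives $\mu(\tau)\ge\mu(2\tau)+\varepsilon(1-2^{-\beta})$. We iterate this and use $v(x)\ge\mu(d(x))-\varepsilon$.

If $1<m\le s+1/2$, then $\gamma\ge1$, and the lower bound contradicts $v\in L^1(\Omega)$. The case $0<m\le1$ reduces to $m=s+1/2$, because $|\xi|^m\le1+|\xi|^{s+1/2}$.
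\end{proof}

For $m>s+1/2$ we now build subsolutions from three pieces. The first is
$$
g=\begin{cases}
\delta^{-\gamma}&\mbox{if }\gamma>0,\\
-\log\delta&\mbox{if }\gamma=0,\\
-\operatorname{sgn}(\kappa(-\gamma))\,\delta^{-\gamma}&\mbox{if }\gamma<0,\ \gamma\ne1-2s,\\
0&\mbox{if }\gamma=1-2s .
\end{cases}
$$
It is integrable and bounded from below. In the first three cases, Lemma~\ref{lemdist} gives $(\lambda+L)g\le C-C^{-1}d^{-\gamma-2s}$. The last case is $m=1/(2-2s)$. There $\gamma+2s=1$, and \eqref{H2} says that $F\lesssim1+f_+$. So in all cases
\begin{equation}\label{piece1}
(\lambda+L)g\le C(1+f_+)-C^{-1}F,\qquad|Dg|^m\lesssim F .
\end{equation}
This is the only use of \eqref{H2}.

Let $\{\zeta_j\}_{j\in\N}$ be a smooth Whitney partition of unity on $\Omega$ (see~\cite[Chapter VI]{S}). It is locally finite with bounded overlap, $\zeta_j\ge0$ is supported in $B_{d(x_j)/4}(x_j)$, and $|D^i\zeta_j|\lesssim d^{-i}$ for $i=1,2$. The second piece is
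$$
b_J=\sum_{j\in J}d(x_j)F(x_j)^{1/m}\zeta_j,\qquad b=b_{\N}\asymp dF^{1/m}.
$$
Here $J\subset\N$ is finite, or $J=\N$ if \eqref{I} holds. By \eqref{H1}, we have $|D^ib_J|\lesssim d^{1-i}F^{1/m}$ for $i=0,1,2$. Hence the ball $B_{d(x)/2}(x)$ contributes $O(d^{1-2s}F^{1/m})$ to both $Lb_J(x)$ and $\K b_J(x)$. Outside this ball $K\asymp k$, and $b_J\ge0$. Using \eqref{floor}, we get
\begin{equation}\label{piece2}
(\lambda+L)b_J\le CF-C^{-1}\K b_J,\qquad|Db_J|^m\lesssim F .
\end{equation}

If \eqref{I} holds, the third piece is
$$
\Psi_n=\sum_j\min\{\Psi(x_j),n\}\,\zeta_j,\qquad n\in\N\cup\{\infty\}.
$$
On the support of $\zeta_j$ we have $|\Psi-\Psi(x_j)|\lesssim dG\asymp d(x_j)G(x_j)$. Together with \eqref{Psifacts}, this gives $1+\Psi_\infty\asymp1+\Psi$. Since $\sum_j\zeta_j=1$, it also gives $|D\Psi_n|\lesssim G$ and $|D^2\Psi_n|\lesssim G/d$. We estimate $L\Psi_n(x)$ by Taylor's formula in $B_{d(x)/2}(x)$, and by Lemma~\ref{lemchain} and \eqref{KG} outside. Thus, uniformly in $n$,
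\begin{equation}\label{piece3}
\Psi_n+|L\Psi_n|+|D\Psi_n|^m\lesssim G^m .
\end{equation}

\begin{lema}\label{lemsub}
Let $m>s+1/2$. There are positive constants $\eta,\eta',\varepsilon_1,A_1$, depending only on the data, such that for $0<\varepsilon\le\varepsilon_1$ the following functions satisfy $\HH_\lambda[\psi]\le f+A_1$ in $\Omega$:
\begin{itemize}
\item[(a)] $\psi=\varepsilon(g+\eta b_J)$, for every finite $J$;
\item[(b)] $\psi=\varepsilon(g+\eta b+\eta'\Psi_n)$, for every $n\le\infty$, provided that \eqref{I} holds.
\end{itemize}
\end{lema}

\begin{proof}
For small $\eta$, \eqref{piece1} and \eqref{piece2} give
$$
(\lambda+L)(g+\eta b_J)\le C(1+f_+)-C^{-1}(F+\K b_J).
$$
In case (a) it follows that $\HH_\lambda[\psi]\le\varepsilon C(1+f_+)-(\varepsilon C^{-1}-C\varepsilon^m)F$. This is at most $1+f_+$ for small $\varepsilon$, and $f_+-f$ is bounded. In case (b) we have $F+\K b\asymp G^m$. By \eqref{piece3}, for small $\eta'$ the same computation holds with $G^m$ in place of $F$.
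\end{proof}

\subsection{A priori estimates.}

\begin{prop}\label{proplower}
Let $A\ge0$, and let $v$ be a large supersolution of $\HH_\lambda=f-A$. Then \eqref{I} holds, and
$$
v\ge C^{-1}\Psi+\min\{0,\av v\}-C(1+A)\quad\mbox{in }\Omega .
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lemrate}, $m>s+1/2$. Let $\psi$ be one of the functions of Lemma~\ref{lemsub}, and suppose that $v-\psi$ is large. If its minimum $\mu$ is negative, then \eqref{touchsuper} gives $\nu\int_\Omega(v-\psi-\mu)\le A+A_1$. Hence, for every $E\subset\Omega$ of positive measure,
\begin{equation}\label{compsmooth}
v-\psi\ge\min\Big\{0,\ \frac1{|E|}\int_E(v-\psi)-\frac{A+A_1}{\nu|E|}\Big\}\quad\mbox{in }\Omega .
\end{equation}

Take $\varepsilon=\varepsilon_1$ if $\gamma<0$, and $\varepsilon=\min\{\varepsilon_1,\varepsilon_0/2\}$ if $\gamma\ge0$. Then $v-\varepsilon g$ is large: $g$ is bounded in the first case, and Lemma~\ref{lemrate} applies in the second. Use \eqref{compsmooth} with $\psi=\varepsilon(g+\eta b_J)$ and $E=B_0$, and let $J$ increase to $\N$. We get
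$$
v\ge\varepsilon(g+\eta b)-C_v
$$
for some constant $C_v$. Since $v$ is integrable, so is $b$, and this is \eqref{I}.

Now let $\psi=\frac\varepsilon2(g+\eta b+\eta'\Psi_n)$ with $n<\infty$. Then $v-\psi\ge v/2-C_v-Cn$, so $v-\psi$ is large. Moreover, $\av\psi\le C$ by \eqref{Psifacts}. Use \eqref{compsmooth} with $E=\Omega$, and let $n\to\infty$. The estimate follows because $g$ is bounded from below, $b\ge0$ and $1+\Psi_\infty\asymp1+\Psi$.
\end{proof}

The matching upper bound assumes nothing about the subsolution near $\partial\Omega$ beyond integrability. It does not use \eqref{H2}.

\begin{prop}\label{propupper}
Assume \eqref{I}, and let $A\ge1$. There is a constant $C_A$, depending only on $A$ and the data, such that every subsolution $u$ of $\HH_0=AF$ satisfies
$$
u\le\sup_{B_0}u+C_A(1+\Psi)\quad\mbox{in }\Omega .
$$
\end{prop}

\begin{proof}
In this proof the constants may depend on $A$. Define
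$$
U(x)=\sup_{B_{d(x)/16}(x)}u,\qquad T(x)=\int_\Omega(u(y)-U(x))_+\,k(x,y)\,dy .
$$
The function $U$ is lower semicontinuous and locally bounded, and $u\le U$.

\smallskip\noindent\textsl{Step 1: a local estimate.} We show that
\begin{equation}\label{local}
\sup_{B_{d(x)/4}(x)}u-U(x)\lesssim d(x)\,(F(x)+T(x))^{1/m}.
\end{equation}
Let $R=d(x)/2$ and $a=M(F(x)+T(x))^{1/m}$. On $B_R(x)$ consider
$$
\varphi(y)=U(x)+aR^{N+2}(R-|y-x|)^{-N-1}.
$$
It suffices to prove that $u\le\varphi$ when $M$ is a large constant. If this fails, then $u-\varphi$ has a positive maximum at some $z\in B_R(x)$. Since $u(z)>U(x)$, we have $|z-x|\ge R/8$.

Put $\theta=R/(R-|z-x|)\ge1$ and $r=R/(16\theta)$. Then $|D\varphi(z)|\ge a\theta^{N+2}$, and $|D^2\varphi|\lesssim a\theta^{N+3}/R$ on $\bar B_r(z)$. For $|y-z|\ge r$ we have $\rho(x,y)\lesssim\theta|y-z|$ and $u(y)-u(z)\le(u(y)-U(x))_+$. The subsolution inequality at $z$ and \eqref{H1} therefore give
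$$
a^m\theta^{(N+2)m}\lesssim F(x)+aR^{1-2s}\theta^{N+1+2s}+\theta^{N+2s}T(x).
$$
Since $(N+2)m\ge N+1+2s$, the powers of $\theta$ can be dropped. By \eqref{floor} we obtain $M^m\lesssim1+M$, which is false for large $M$. This proves \eqref{local}.

If $x,y\in B_{d(z)/20}(z)$, then $B_{d(y)/16}(y)\subset B_{d(x)/4}(x)$. So \eqref{local} shows that $\omega=\omega_U$ satisfies
\begin{equation}\label{omega}
\omega(z)\lesssim d(z)\Big(F(z)+\sup_{B_{d(z)/20}(z)}T\Big)^{1/m}.
\end{equation}

\smallskip\noindent\textsl{Step 2: $\omega$ is integrable.} The negative part of $U(x)$ is at most the mean of $|u|$ over $B_{d(x)/16}(x)$, which is $\lesssim d(x)^{2s}\K|u|(x)$. Hence $T\lesssim\K|u|$, and \eqref{omega} gives $\omega\lesssim d(F+\K|u|)^{1/m}$. This function is integrable, by \eqref{I} and Lemma~\ref{lemkey}. Thus $S=\K\omega$ is finite.

\smallskip\noindent\textsl{Step 3: a bound independent of $u$.} Since $u\le U$, Lemma~\ref{lemchain} gives $T\lesssim S$. By \eqref{omega}, $\omega\lesssim d(F+S)^{1/m}$. We apply $\K$ and use Lemma~\ref{lemkey} and \eqref{floor}:
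$$
S\lesssim\K(dF^{1/m})+d^{1-2s}S^{1/m}\le G^m+G^{m-1}S^{1/m}.
$$
As $S$ is finite and $m>1$, it follows that $S\lesssim G^m$. Therefore $\omega\lesssim dG$.

\smallskip\noindent\textsl{Step 4: integration along curves.} Let $\Gamma$ join $z_0=x_0$ to $x$. Let $z_{i+1}$ be the first point of $\Gamma$ after $z_i$ at distance $d(z_i)/40$ from $z_i$. The process stops at some $z_n$ with $|x-z_n|<d(z_n)/40$. For $i\ge1$, the quantity $d(z_i)G(z_i)$ is bounded by a constant times the integral of $G$ over the arc from $z_{i-1}$ to $z_i$. Hence
$$
u(x)-U(x_0)\le\sum_{i=0}^n\omega(z_i)\lesssim1+\int_\Gamma G\,d\ell .
$$
Taking the infimum over $\Gamma$ completes the proof.
\end{proof}

The two estimates let us extrapolate indefinitely without losing \eqref{BU}.

\begin{lema}\label{lemextra}
Let $c_1\ge c_2$. Let $v$ be a large supersolution of $\HH_\lambda=f-c_2$, and let $u$ be a subsolution of $\HH_\lambda=f-c_1$ such that $\lambda u$ is bounded from below. Then there are $t_n\to\infty$ such that each $v_n=u+t_n(v-u)$ is a large supersolution of
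$$
\HH_\lambda=f-c_1+t_n(c_1-c_2).
$$
\end{lema}

\begin{proof}
By Proposition~\ref{proplower}, \eqref{I} holds, and there is $\alpha>0$ with the following property: for every large supersolution $w$ of $\HH_\lambda=f-c_2$, the function $w-\alpha\Psi$ is bounded from below. By \eqref{floor}, $u$ is a subsolution of $\HH_0=AF$ for some $A$. So Proposition~\ref{propupper} gives $u\le M(1+\Psi)$ for some $M>0$.

Let $\tau=\alpha/(2M)$ and $t_n=(1+\tau)^n$. Then $v_0=v$ and $v_{n+1}=(1+\tau)v_n-\tau u$. By Lemma~\ref{lemconvex}, $v_n$ is a supersolution of the stated equation, and hence also of $\HH_\lambda=f-c_2$. Suppose that $v_n$ is large. Then $v_n/2-\tau u$ is bounded from below, by the choice of $\tau$. Hence $v_{n+1}=(\frac12+\tau)v_n+(v_n/2-\tau u)$ is large.
\end{proof}

\section{The discounted problem.}\label{secdisc}

Here $\lambda\in(0,\Lambda]$, and we put $f_0=\inf_\Omega f$. The constant $f_0/\lambda$ is a subsolution of \eqref{P}. By \eqref{touchsuper} with $\phi=0$, it lies below every large supersolution.

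\begin{prop}\label{propcomp}
If $u$ is a subsolution of \eqref{P} and $v$ is a large supersolution, then $u\le v$ in $\Omega$.
\end{prop}

\begin{proof}
We may replace $u$ by $\max\{u,f_0/\lambda\}$. By Lemma~\ref{lemextra} with $c_1=c_2=0$, each $u+t_n(v-u)$ is a large supersolution of \eqref{P}. Hence it is at least $f_0/\lambda$. Divide by $t_n$ and let $n\to\infty$.
\end{proof}

Let $\mathcal S_\lambda$ be the set of subsolutions $w$ of \eqref{P} with $w\ge f_0/\lambda$. They are all subsolutions of $\HH_0=AF$, with $A$ depending only on the data.

\begin{lema}\label{lembound}
Assume that \eqref{I} holds and that $\Psi$ is large. Then every $w\in\mathcal S_\lambda$ satisfies
$$
f_0\le\lambda\av w\le C,\qquad w\le\av w+C(1+\Psi).
$$
\end{lema}

\begin{proof}
By Proposition~\ref{propupper}, there is a positive multiple $\phi$ of $\Psi_\infty$, depending only on the data, such that
$$
w-\phi\le\sup_{B_0}w+C-\Psi .
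$$
Thus $w-\phi$ attains its maximum $M$ at some point $z$. Since $M\ge\sup_{B_0}w-C$, we have $\Psi(z)\le C$. So $z$ lies in a compact subset of $\Omega$ that depends only on the data, and \eqref{touchsub} gives
$$
\lambda w(z)+\nu\int_\Omega(M-w+\phi)\le C .
$$
The first term is at least $f_0$ and the second is nonnegative, so both are bounded. As $\phi\ge0$, we get $\lambda M\le C$ and $M\le\av w+C$. Both assertions now follow from $w\le M+\phi$ and $\phi\lesssim1+\Psi\in L^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo1}]
If a large solution exists, Proposition~\ref{proplower} gives \eqref{I}, and Proposition~\ref{propupper} then shows that $\Psi$ is large. Comparison and uniqueness follow from Proposition~\ref{propcomp}.

Conversely, assume that \eqref{I} holds and that $\Psi$ is large. We apply Perron's method to $u=\sup\{w:w\in\mathcal S_\lambda\}$. Let $\psi$ be the function of Lemma~\ref{lemsub}(b) with $n=\infty$. Then $\max\{f_0/\lambda,\psi-A_1/\lambda\}\in\mathcal S_\lambda$. Together with Lemma~\ref{lembound}, this shows that $u$ and its semicontinuous envelopes $u^*,u_*$ lie between two continuous, large, integrable functions.

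The usual stability argument shows that $u^*$ is a subsolution. In the nonlocal term one uses that $w\le u^*\in L^1(\Omega)$ for all $w\in\mathcal S_\lambda$. Hence $u^*\in\mathcal S_\lambda$ and $u=u^*$.

Suppose that $u_*$ is not a supersolution. Then there are $x$, $r$ and $\varphi$ such that $u_*-\varphi$ has a strict zero minimum over $\bar B_r(x)$ at $x$, and the supersolution inequality fails there. Let $\phi_\varepsilon$ equal $\varphi+\varepsilon$ in $B_r(x)$ and $u_*$ elsewhere. By continuity, $\HH_\lambda[\phi_\varepsilon]<f$ in a fixed neighborhood of $x$ for all small $\varepsilon$. The set $\{\phi_\varepsilon>u\}$ is nonempty and shrinks to $x$ as $\varepsilon\to0$. So $\max\{u,\phi_\varepsilon\}\in\mathcal S_\lambda$ for small $\varepsilon$, contradicting the definition of $u$.

Thus $u_*$ is a large supersolution, and Proposition~\ref{propcomp} gives $u\le u_*$. Therefore $u_\lambda=u$ is a continuous large solution.

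Finally, put $w_\lambda=u_\lambda-\av{u_\lambda}$ and $c_\lambda=\lambda\av{u_\lambda}$. Then
\begin{equation}\label{eqw}
\HH_\lambda[w_\lambda]=f-c_\lambda,\qquad\av{w_\lambda}=0 .
\end{equation}
Lemma~\ref{lembound} gives $|c_\lambda|\le C$ and the upper bound in \eqref{twosided}. Proposition~\ref{proplower}, applied to $w_\lambda$, gives the lower bound.
\end{proof}

\section{The ergodic problem}\label{secerg}

\begin{prop}\label{properg}
Let $u$ be a subsolution of $\HH_0=f-c_1$, and let $v$ be a large supersolution of $\HH_0=f-c_2$. Then $c_1\le c_2$. If $c_1=c_2$, there is a constant $a$ such that $v-u\ge a$ everywhere in $\Omega$, with equality almost everywhere.
\end{prop}

\begin{proof}
Assume that $c_1\ge c_2$. Take $v_n$ from Lemma~\ref{lemextra}, and let $\mu_n=\min v_n$. By \eqref{touchsuper} with $\phi=0$,
$$
t_n(c_1-c_2)+\nu\int_\Omega(v_n-\mu_n)\le c_1-f_0 .
$$
Hence $c_1=c_2$, and $v_n-\mu_n$ is bounded in $L^1(\Omega)$. Now
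$$
v-u-\frac{\mu_n}{t_n}=\frac{v_n-\mu_n-u}{t_n}.
$$
The right-hand side tends to $0$ in $L^1(\Omega)$, so $\mu_n/t_n$ converges to a constant $a$, and $v-u=a$ almost everywhere. The right-hand side is also at least $-u/t_n$ at every point, so $v-u\ge a$ everywhere.
\end{proof}

We pass to the limit in \eqref{eqw} with half-relaxed limits. The positive lower bound on the kernel takes the place of an equicontinuity estimate.

\begin{prop}\label{proplimit}
Assume that \eqref{I} holds and that $\Psi$ is large. Let $\lambda_n\to0$ be such that $c_{\lambda_n}\to c$. Then $w_n=w_{\lambda_n}$ converges locally uniformly to a large function $u$ with $\av u=0$, and $(u,c)$ solves \eqref{E}.
\end{prop}

\begin{proof}
Let $\overline w=\limsup^*w_n$ and $\underline w=\liminf_*w_n$. Both lie between the bounds in \eqref{twosided}, so they are large and integrable. We claim that $\overline w$ is a subsolution of $\HH_0=f-c_1$ and that $\underline w$ is a supersolution of $\HH_0=f-c_2$, where
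$$
c_1=c+\nu\int_\Omega\overline w,\qquad c_2=c+\nu\int_\Omega\underline w .
$$

Suppose that $\overline w-\varphi$ has a strict maximum over $\bar B_r(x)$ at $x$. Along a subsequence, $w_n-\varphi$ has maximum points $x_n\to x$ in this ball, with $w_n(x_n)\to\overline w(x)$. Let $r'<r/2$. Since $\av{w_n}=0$,
$$
\int_{\Omega\setminus B_{r'}(x_n)}w_nK(x_n,\cdot)=\int_{\Omega\setminus B_{r'}(x_n)}w_n\,(K(x_n,\cdot)-\nu)-\nu\int_{B_{r'}(x_n)}w_n .
$$
We have $K-\nu\ge0$, and $|w_n|\lesssim1+\Psi\in L^1(\Omega)$. By Fatou's lemma, the upper limit of this expression is at most
$$
\int_{\Omega\setminus B_{r'}(x)}\overline w\,K(x,\cdot)-\nu\int_\Omega\overline w+O(r'^N).
$$
Passing to the limit in the subsolution inequality for \eqref{eqw} gives
$$
L_{r'}(\varphi,\overline w,x)+|D\varphi(x)|^m\le f(x)-c_1+O(r'^N).
$$
Since $L_r(\varphi,\overline w,x)\le L_{r'}(\varphi,\overline w,x)$, we may replace $r'$ by $r$ on the left and then let $r'\to0$. This proves the claim for $\overline w$. The proof for $\underline w$ is symmetric.

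As $\underline w\le\overline w$, we have $c_1\ge c_2$. Proposition~\ref{properg} gives $c_1=c_2$, so $\underline w=\overline w$ almost everywhere. The constant $a$ in that proposition is therefore zero, and $\underline w\ge\overline w$ everywhere. Hence $w_n$ converges locally uniformly to the continuous function $u=\overline w=\underline w$. By dominated convergence $\av u=0$, and so $c_1=c_2=c$.
\end{proof}

\section{Qualitative properties and the range of existence}\label{secqual}

\subsection{Uniqueness and characterization of the ergodic constant.}

\begin{proof}[Proof of Theorem~\ref{teo2}]
If \eqref{E}-\eqref{BU} has a solution, Proposition~\ref{proplower} gives \eqref{I}, and Proposition~\ref{propupper} shows that $\Psi$ is large. Conversely, under these conditions $c_\lambda$ is bounded for $\lambda\le1$, and Proposition~\ref{proplimit} provides a solution $(u,c)$.

Let $(v,c')$ be another solution. Proposition~\ref{properg}, applied in both directions, gives $c'=c$ and shows that the continuous function $v-u$ is constant. The same proposition gives the two characterizations of $c$, and both extrema are attained by $u$.

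By uniqueness, the limit in Proposition~\ref{proplimit} does not depend on the sequence. Hence $c_\lambda\to c$ and $w_\lambda\to u-\av u$ as $\lambda\to0$. It follows that $\lambda u_\lambda=c_\lambda+\lambda w_\lambda\to c$ locally uniformly.
\end{proof}

\subsection{Power-like data.}

\begin{proof}[Proof of Theorem~\ref{teo3}]
For $m\le s+1/2$ there is no large solution, by Lemma~\ref{lemrate}. Let $m>s+1/2$. Then $F\asymp d^{-p}$, so \eqref{H1} holds. Since $\gamma+2s<2m$, condition \eqref{I} is equivalent to $q<2m$. When it holds, \eqref{vol} on dyadic annuli and \eqref{floor} give
$$
\K(dF^{1/m})\lesssim d^{1-p/m-2s}\lesssim F .
$$
Thus $G\asymp d^{-p/m}$. We bound $\Psi$ from above by integrating along normal segments, and from below by using that $d$ is $1$-Lipschitz. This shows that $1+\Psi$ is comparable to $d^{1-p/m}$ if $p>m$, to $1+|\log d|$ if $p=m$, and to $1$ if $p<m$. Moreover, $p\ge m$ exactly when $q\ge m$ or $m\le2s$.

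If \eqref{H2} holds, the result now follows from Theorems~\ref{teo1} and~\ref{teo2}. If \eqref{H2} fails, then $m=1/(2-2s)$ and $q<1$, so $p=1<m$. In this case \eqref{I} holds and $\Psi$ is bounded. A large solution would be bounded from above by Proposition~\ref{propupper}, which does not use \eqref{H2}. So there is none, as the statement asserts.
\end{proof}

\end{document}
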